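# Identification and Bayesian consistency of the mixing distribution in mixed multinomial logit choice models

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines what the choice probabilities of a mixed multinomial logit (MMNL) model reveal about the distribution $G$ of the random coefficients when covariates vary over an arbitrary open set. No condition is placed on the moments, tails or support of $G$. With $J\ge3$ alternatives, the choice probabilities carry exactly the same information as the characteristic function of $G$ on the subspaces spanned by differences of covariate vectors. Hence a model with $d$ random coefficients is identified from every open set of covariates, however small, if and only if $J-1\ge d$. For panels of length $T$, the threshold is $T(J-1)\ge d$. Under the identification condition, the posterior distribution of $G$ is consistent at every distribution in the weak support of the prior that has no atom at the origin. The proof rests on a unique continuation property of logit mixtures, which holds even though these mixtures need not be analytic.

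## 1. Introduction

Choice data are often collected in order to learn how tastes vary across a population. In the random utility framework, an individual selects from $\mathbf C=\{1,\dots,J\}$ the alternative with the largest utility
$$U_j=\alpha_j+x_j'\beta+\varepsilon_j .$$
The vectors $x_j\in\mathbb R^d$ are observed covariates, the $\alpha_j$ are constants, and $\beta\in\mathbb R^d$ describes the individual's tastes. Suppose that the $\varepsilon_j$ are independent Gumbel errors and that $\beta$ has distribution $G$, independently of errors and covariates. Write $x=(x_1,\dots,x_J)$ and $x\beta=(x_1'\beta,\dots,x_J'\beta)$. The choice probabilities are then those of the mixed multinomial logit (MMNL) model,
$$q_j(x;\alpha,G)=\int_{\mathbb R^d}k_j(x\beta)\,G(d\beta),\qquad k_j(u)=\frac{e^{\alpha_j+u_j}}{\sum_{l\in\mathbf C}e^{\alpha_l+u_l}}.\tag{1}$$

The approximation theorem of McFadden and Train (2000) motivates leaving $G$ unspecified. De Blasi, James and Lau (2010) placed a nonparametric prior on $G$ and studied consistency for the choice probabilities on the support of the covariates. Li, Zhang and Bing (2026) give rates for the corresponding binary problem. However, the demand for a new product and the distribution of willingness to pay depend on $G$ itself. To estimate them, one must know whether (1), observed on a limited range of covariates, determines $G$.

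The basic result is due to Fox, Kim, Ryan and Bajari (2012); see also Kim (2014). One of their arguments recovers the moments of $G$ from derivatives at $x=0$ and needs $G$ to be determined by its moments. The other uses analyticity and needs $G$ to have compact support. Allen and Rehbeck (2020) extend the moment approach to general latent utility models. They point out that it does not cover the lognormal distribution, a standard choice for price coefficients.

Another line of work uses covariates with large support (Ichimura and Thompson (1998), Gautier and Kitamura (2013), Fox (2021)). In linear random coefficient models, there is a real trade-off between the range of the covariates and restrictions on $G$; see Masten (2018) and Gaillac and Gautier (2021).

In this article, we show that the trade-off disappears in the MMNL model once $J\ge3$ and $J>d$. Any open set of covariates then identifies any $G$. For all $J\ge3$ and all $d$, we describe exactly which mixing distributions are observationally equivalent. This yields a necessary and sufficient condition on the covariates for posterior consistency of $G$. The results are qualitative, and we do not address rates of convergence.

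The difficulty is that, for heavy-tailed $G$, the function (1) need not be analytic or even differentiable. We instead show that two sections of a transform of (1) are linked by a Fourier multiplier whose values at positive and negative frequencies have different analytic continuations. This prevents both sections from vanishing on one side of a point of their support. The same mechanism underlies the antilocality of fractional powers of elliptic operators (Segal and Goodman (1965), Liess (1982), García-Ferrero and Rüland (2020)). We implement it with the Gaussian transform and the maximum principle, as in the proof of Kashiwara's watermelon theorem (Sjöstrand (1982), Hörmander (1990)).

Section 2 states the identification and consistency results, and Section 3 extends them to panel data. Section 4 contains the proof of the identification theorem. The remaining proofs are in Section 5.

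## 2. Identification of MMNL models

Let $\mathbb P$ be the space of all probability measures on $\mathbb R^d$, with the weak topology, and let $\hat G$ denote the characteristic function of $G$. We normalize $\alpha_1=0$ and write $\mathbf q=(q_1,\dots,q_J)$. The covariates range over a non-empty open set $\mathcal X\subset\mathbb R^{Jd}$. Since (1) depends only on the differences $x_j-x_1$, this includes models with an outside alternative whose covariates are set to zero.

**Definition 1.** The model is *identified on $\mathcal X$* if $(\alpha,G)\mapsto\mathbf q(\cdot\,;\alpha,G)|_{\mathcal X}$ is one-to-one as $G$ ranges over $\mathbb P$.

Define
$$L(x)=\operatorname{span}\{x_j-x_1: j\in\mathbf C\},\qquad \Sigma(\mathcal X)=\bigcup_{x\in\mathcal X}L(x).$$
Our main result is the following.

**Theorem 1.** *Let $J\ge3$ and $G,G^*\in\mathbb P$. Then $\mathbf q(\cdot\,;\alpha,G)=\mathbf q(\cdot\,;\alpha^*,G^*)$ on $\mathcal X$ if and only if*

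*(i) $\alpha=\alpha^*$;*

*(ii) $\hat G=\hat G^*$ on $\Sigma(\mathcal X)$.*

*The model is identified on $\mathcal X$ if and only if $\Sigma(\mathcal X)$ is dense in $\mathbb R^d$. When it is not dense, there are two distinct, observationally equivalent distributions with continuous densities and finite moments of all orders.*

If $J-1\ge d$, then $L(x)=\mathbb R^d$ for almost every $x$. If $J-1<d$ and $\mathcal X$ is a small ball around a point $x$ with $\dim L(x)=J-1$, then $\Sigma(\mathcal X)$ lies in a narrow cone around $L(x)$. This gives a counting rule.

**Corollary 1.** *For $J\ge3$, the model is identified on every non-empty open set if and only if $J-1\ge d$.*

### 2.1. Posterior consistency

Take $\alpha$ to be known. Let $(X_i,Y_i)$, $i\ge1$, be independent, with $X_i\sim M$ and $Y_i$ drawn from $\mathbf q(X_i;\alpha,G_0)$. Given a prior $\mathcal P$ on $\mathbb P$, write $\mathcal P_n$ for the posterior based on $n$ observations.

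**Definition 2.** $\mathcal P$ is *consistent for the mixing distribution* at $G_0$ if $\mathcal P_n(V)\to1$ almost surely for every weak neighborhood $V$ of $G_0$.

**Theorem 2.** *Let $J\ge3$. Suppose that $M$ is equivalent to Lebesgue measure on $\mathcal X$ and that $\int|x|\,M(dx)<\infty$.*

*(i) If $\Sigma(\mathcal X)$ is dense, then every prior is consistent for the mixing distribution at every $G_0$ in its weak support with $G_0(\{0\})=0$.*

*(ii) If $\Sigma(\mathcal X)$ is not dense, there are two absolutely continuous distributions such that no prior, and no estimator, is consistent at both.*

Part (i) needs no tail condition on $G_0$ or on the prior. It applies, for instance, to any Dirichlet process whose base measure has full support. Logit kernels are bounded and continuous in $\beta$. Hence (i) also gives consistency for the choice probabilities of any new menu, of any size, with covariates outside $\mathcal X$.

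### 2.2. Illustration

Consider a choice among three modes of transport, with random coefficients on cost and time. Here $J-1=d=2$. Arbitrarily small variation in costs and times identifies the joint distribution of the two coefficients within all of $\mathbb P$, whether it is lognormal, Cauchy or discrete.

With a third random coefficient, small variation around a generic menu is no longer enough. Identification is restored, for any $d$, if $\mathcal X$ contains a point at which two alternatives have equal covariates. Their difference then ranges over a neighborhood of zero, so that $\Sigma(\mathcal X)=\mathbb R^d$.

The restriction $J\ge3$ cannot be dropped. For $J=2$ and $\alpha=0$, every $G$ that is symmetric about the origin gives $q_1\equiv1/2$.

The condition $G_0(\{0\})=0$ excludes individuals who ignore all covariates. To see its role, let $\alpha=0$ and $J=d+1$, and let $\mathcal X$ be a small ball around a point with $L(x)=\mathbb R^d$. For each $j$, there is a $\theta_j$ such that $j$ is the unique maximizer of $l\mapsto x_l'\theta_j$ throughout $\mathcal X$. The distributions $J^{-1}\sum_j\delta_{n\theta_j}$ escape to infinity, yet their choice probabilities converge to those of $\delta_0$.

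Lemma 1 of De Blasi, James and Lau (2010) states that weak convergence of mixing distributions is equivalent to $L_1$-convergence of choice probabilities. These examples show that additional hypotheses are needed. Lemma 6 below supplies them.

## 3. Identification for panel data

Suppose that each individual makes $T$ choices with the same $\beta$. Let $x=(x^1,\dots,x^T)$, where $x^t\in\mathbb R^{Jd}$ is the menu at time $t$. The probability of the sequence $y\in\mathbf C^T$ is
$$q_y(x;\alpha,G)=\int\prod_{t=1}^Tk_{y_t}(x^t\beta)\,G(d\beta).\tag{2}$$
Now $\mathcal X$ is an open subset of $\mathbb R^{TJd}$, and we set $L(x)=L(x^1)+\dots+L(x^T)$.

**Theorem 3.** *Theorems 1 and 2 hold for model (2). In particular, for $J\ge3$, the model is identified on every non-empty open set if and only if $T(J-1)\ge d$.*

Thus each additional choice occasion accommodates $J-1$ further random coefficients with an unrestricted joint distribution.

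## 4. Proof of Theorem 1

The letters $c,C,\delta$ denote positive constants that may change from line to line. We first record where the logit kernel can be continued to complex arguments.

**Lemma 1.** *There are $c,C$, depending only on $\alpha$, with the following property. Let $z\in\mathbb C^J$ and let $l$ maximize $\operatorname{Re}z_l$. If $|\operatorname{Im}(z_j-z_l)|\le c\{1+\operatorname{Re}(z_l-z_j)\}$ for all $j$, then $|k_j(z)|\le Ce^{\operatorname{Re}(z_j-z_l)}$ for all $j$.*

*Proof.* Consider $\sum_je^{\alpha_j+z_j-z_l}$. For $A$ large, the terms with $\operatorname{Re}(z_l-z_j)>A$ have total modulus at most $e^{\alpha_l}/2$. If $c(1+A)\le\pi/2$, all other terms have non-negative real part, and one of them equals $e^{\alpha_l}$. So the sum has modulus at least $e^{\alpha_l}/2$. ∎

In particular, $r\mapsto k_j(ru)$ is holomorphic and bounded in the sector $|\operatorname{Im}r|<c\operatorname{Re}r$, uniformly in $u\in\mathbb R^J$. Hence choice probabilities are analytic along every ray $r\mapsto rx$, $r>0$, whatever the mixing measure. The essential result is the following.

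**Proposition 1.** *Let $J\ge3$ and let $\mu$ be a finite complex measure on $\mathbb R^d$. If $\int k_1(x\beta)\,\mu(d\beta)=0$ for all $x\in\mathcal X$, then $\hat\mu=0$ on $\Sigma(\mathcal X)$.*

Let us deduce Theorem 1. The kernel $k_j(x\beta)$ depends on $\beta$ only through its projection on $L(x)$, so (i) and (ii) are sufficient. Conversely, equality of choice probabilities on $\mathcal X$ extends along rays. Letting $r\to0$ gives (i), and Proposition 1 with $\mu=G-G^*$ gives (ii).

If $\Sigma(\mathcal X)$ is dense, (ii) implies $G=G^*$ by continuity. Otherwise, we use a classical construction from the Cramér–Wold problem; see Bélisle, Massé and Ransford (1997). Take a non-zero, real, even, smooth function with compact support disjoint from the closure of $\Sigma(\mathcal X)$. It is the Fourier transform of a real Schwartz function with integral zero. The positive and negative parts of the latter, normalized, are the required densities.

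The rest of this section proves Proposition 1.

### 4.1. Reduction to a transform on the sphere

Fix $x\in\mathcal X$ with $L(x)\ne\{0\}$. Perturb each $x_j$ within $L(x)$, and replace $\mu$ by its projection on $L(x)$. This reduces the proposition to the following claim: if $\mathcal X$ meets
$$\Omega_0=\{x:L(x)=\mathbb R^d\},$$
then $\mu=0$. We may therefore assume that $J\ge d+1$. Let $U\subset\mathcal X\cap\Omega_0$ be an open ball and let $\Omega$ be the connected component of $\Omega_0$ containing it.

Put $K(u)=\prod_jk_j(u)$ and $\operatorname{osc}(u)=\max_ju_j-\min_ju_j$. Then $K(u)\le Ce^{-\operatorname{osc}(u)}$, and $\operatorname{osc}(x\beta)\ge c|\beta|$ locally uniformly on $\Omega_0$. Moreover,
$$\partial_{u_2}\cdots\partial_{u_J}k_1=(-1)^{J-1}(J-1)!\,K .$$
Differentiate the hypothesis once in each of $x_2,\dots,x_J$, in a direction $h\in\mathbb R^d$. Doing so in the sense of distributions requires no moments, and gives
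$$H(x):=\int K(x\beta)(h'\beta)^{J-1}\mu(d\beta)=0,\qquad x\in U .$$
The function $H$ is continuous on $\Omega_0$. By Lemma 1 it is analytic along rays, so $H(rx)=0$ for $x\in U$ and all $r>0$.

For $s\in\mathbb R$ and $\operatorname{osc}(u)>0$, define
$$\Phi(u)=\int_0^\infty r^{J-2+is}K(ru)\,dr .$$
This function is continuous, homogeneous of degree $-(J-1)-is$, and bounded by $C\operatorname{osc}(u)^{-(J-1)}$. Let $\mathbb S$ be the unit sphere of $\mathbb R^d$. Fubini's theorem gives
$$f(x):=\int_0^\infty r^{J-2+is}H(rx)\,dr=\int_{\mathbb S}\Phi(x\theta)\,\nu(d\theta),\tag{3}$$
where $\nu$ is the image under $\beta\mapsto\beta/|\beta|$ of the finite measure $|\beta|^{-is}(h'\beta/|\beta|)^{J-1}\mu(d\beta)$ on $\{\beta\neq0\}$. Thus $f$ is continuous on $\Omega_0$ and vanishes on $U$.

The next two lemmas hold for any finite complex measure $\nu$ in (3).

**Lemma 2.** *If $f$ vanishes on a non-empty open subset of $\Omega$, then it vanishes on $\Omega$.*

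**Lemma 3.** *For all $s$ outside a discrete set that does not depend on $\nu$, $f=0$ on $\Omega$ implies $\nu=0$.*

Together, they show that $\nu=0$ for all $h$ and, by continuity, for all $s$. Fourier inversion in $\log|\beta|$ then gives $(h'\beta/|\beta|)^{J-1}\mu=0$ on $\{\beta\ne0\}$ for all $h$. So $\mu$ is a multiple of $\delta_0$. Since $k_1(0)>0$, it is zero. It remains to prove the two lemmas.

*Proof of Lemma 3.* View $x$ as a $J\times d$ matrix. It lies in $\Omega_0$ when its columns and $\mathbf 1=(1,\dots,1)'$ are linearly independent.

The function $K$ is defined on $\mathbb R^J/\mathbb R\mathbf 1$ and decays exponentially there. It is not even, because $J\ge3$: indeed, $K(r,0,\dots,0)$ is of order $e^{-(J-1)r}$ as $r\to\infty$ and of order $e^{-|r|}$ as $r\to-\infty$. The integrals of such a function over affine planes of dimension $d-1<J-1$ determine its Fourier transform. Hence there are a vector $u$ and a $J\times(d-1)$ matrix $B$, of full rank modulo $\mathbf 1$, such that
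$$\ell(r)=\int_{\mathbb R^{d-1}}K(ru+Bz)\,dz$$
satisfies $\ell(1)\ne\ell(-1)$. Necessarily $(u,B)\in\Omega_0$.

If $J>d+1$, then $\Omega_0$ is connected. If $J=d+1$, then $d\ge2$ and $\Omega_0$ has two components. These are exchanged by changing the sign of a column of $B$, which leaves $\ell$ unchanged. In either case, both $\ell(r)$ and $\ell(-r)$ arise from points of $\Omega$.

The set $\Omega$ is invariant under $x\mapsto xg$ for $g\in SO(d)$. We may therefore average $\nu$ over rotations against a smooth function, and assume that it has a continuous density $\phi$. For $d=1$, use counting measure on $\mathbb S$.

Take $(u,B)\in\Omega$ and put $\theta^\pm(z)=(\pm1,z)/\sqrt{1+|z|^2}$. For $R\ge1$,
$$0=R^{d-1}f(u,RB)=\sum_\pm\int\Phi(\pm u+Bz)\,(1+|z/R|^2)^{(J-1-d+is)/2}\,\phi(\theta^\pm(z/R))\,dz .$$
The integrands are bounded by $C(1+|z|)^{-d}$. Letting $R\to\infty$ gives
$$I_+\phi(\theta^+(0))+I_-\phi(\theta^-(0))=0,\qquad I_\pm=\int_0^\infty r^{J-1-d+is}\ell(\pm r)\,dr .$$
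The same equation holds with $I_+$ and $I_-$ interchanged. Both $I_++I_-$ and $I_+-I_-$ are analytic in $s$ and not identically zero. Away from their zeros, $\phi(\theta^\pm(0))=0$. Applying this to rotations of $\phi$ gives $\phi=0$. All smooth averages of $\nu$ thus vanish, and so does $\nu$. ∎

### 4.2. A unique continuation lemma

Fix $b\in\mathbb R^N\setminus\{0\}$. Call a bounded measurable function $F$ on $\mathbb R^N$ *admissible* if it has compact support and vanishes on the open ball
$$\{y:b'y<-|y|^2/8\}.\tag{4}$$

Let $\lambda\to\infty$ be a parameter. For a polynomial $Q$ on $\mathbb C^N$, put $\tilde Q(z)=\mathrm E\,Q(z+W/\sqrt\lambda)$, where $W$ is standard normal in $\mathbb R^N$. For bounded $F$, define the entire function
$$V(Q,F)(\zeta)=\int F(y)\,\tilde Q(\zeta-iy)\,e^{-i\lambda\zeta'y-\lambda|y|^2/2}\,dy .$$
Primes denote transposition without conjugation. Completing the square shows that the kernel multiplying $F(y)$ equals
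$$\Big(\frac\lambda{2\pi}\Big)^{N/2}\int_{\mathbb R^N}Q(\omega)\,e^{-\lambda(\omega-\zeta)'(\omega-\zeta)/2-i\lambda\omega'y}\,d\omega .\tag{5}$$

A family of functions indexed by $\lambda$ is *negligible at $\zeta_0$* if, for some $\delta$, it is $O(e^{-\delta\lambda})$ uniformly on a fixed complex neighborhood of $\zeta_0$. We use one result from microlocal analysis.

**(H)** *If $F$ is admissible and $V(1,F)$ is negligible at $b$, then $F=0$ almost everywhere near $0$.*

This combines two theorems in Hörmander (1990). By Theorem 9.6.3, the decay of $V(1,F)$ means that $(0,b)$ is not in the analytic wave front set of $F$. By Theorem 8.5.6, that set contains the normals to any ball that touches the support of $F$ from outside.

Set $\|Q\|_{\zeta_0}=\sup_{z\in\mathbb C^N}|Q(z)|e^{-\lambda|z-\zeta_0|^2/16}$. Then
$$|\tilde Q(z)|\le C\|Q\|_{\zeta_0}e^{\lambda|z-\zeta_0|^2/8}.\tag{6}$$
If $F$ is admissible and $-2\le\operatorname{Im}\tau\le0$, then $(\operatorname{Im}\tau)\,b'y\le|y|^2/4$ on the support of $F$. Writing $t=|\zeta-\tau b|$, the integrand of $V(Q,F)(\zeta)$ is therefore at most $C\|Q\|_{\tau b}\exp\{\lambda(-|y|^2/8+5t|y|/4+t^2/8)\}$. Hence
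$$|V(Q,F)(\zeta)|\le C\|Q\|_{\tau b}\,e^{7\lambda|\zeta-\tau b|^2},\qquad -2\le\operatorname{Im}\tau\le0 .\tag{7}$$

A *symbol* is a family $a=(a_\lambda)$ of holomorphic functions on a fixed open subset of $\mathbb C^N$ with $\sup|a_\lambda|\le e^{o(\lambda)}$. A family of polynomials $Q$ *represents* $a$ at $\zeta_0$ if, for some $\rho,\delta>0$ and all large $\lambda$,
$$|Q-a|\le e^{-\delta\lambda}\ \text{ on the ball }B(\zeta_0,\rho),\qquad |Q(z)|\le e^{-\delta\lambda+\lambda|z-\zeta_0|^2/16}\ \text{ elsewhere}.$$
The radius $\rho$ can be decreased at the cost of decreasing $\delta$. Thus $\|Q\|_{\zeta_0}\le e^{o(\lambda)}$, and two representatives differ by $O(e^{-\delta\lambda})$ in this norm.

Representatives always exist. Let $a$ be a symbol on $B(\zeta_0,\rho)$ and let $Q$ be its Taylor polynomial at $\zeta_0$ of degree $\lfloor\epsilon\lambda\rfloor$. Cauchy's inequalities give
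$$|Q-a|\le e^{o(\lambda)}2^{-\epsilon\lambda}\ \text{ on }B(\zeta_0,\rho/2),\qquad |Q(z)|\le e^{o(\lambda)}\max(1,|z-\zeta_0|/\rho)^{\epsilon\lambda}\ \text{ everywhere}.$$
So, for every sufficiently small $\epsilon$, $Q$ represents $a$ at all points of $B(\zeta_0,\rho/4)$, uniformly. By the same bounds, a product of two such Taylor polynomials represents the product of the symbols.

**Lemma 4.** *Let $\zeta_0\ne0$ be real, let $Q$ represent a symbol at $\zeta_0$, and let $F$ be bounded. Then $V(Q,F)$ is negligible at $\zeta_0$ in each of the following cases:*

*(a) the Fourier transform of $F$ is supported in a closed cone not containing $\zeta_0$;*

*(b) for some real $h$ with $h'\zeta_0\ne0$, the functions $z\mapsto F(y+zh)$, for $y$ near $0$, extend holomorphically and with a uniform bound to a fixed disc around $0$.*

*In particular, negligibility at $\zeta_0$ depends only on the values of $F$ near $0$.*

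*Proof.* In case (a), we may multiply the integrand of (5) by a smooth cutoff that vanishes near $\zeta_0$ and equals one near the cone. The Gaussian then dominates the bound on $Q$. By Cauchy's estimates, every Schwartz seminorm of the cut-off product of $Q$ and the Gaussian is negligible at $\zeta_0$. Hence so is the $L_1$-norm of the kernel.

In case (b), take $|h|=1$ and $h'\zeta_0>0$, and write $y=y^\perp+zh$ with $y^\perp\perp h$. For small $r$ and $|y^\perp|<r$, replace the segment $-r\le z\le r$ by the other three sides of the rectangle $[-r,r]-i[0,\epsilon]$. By (6), at $\zeta=\zeta_0$ and at a point $y-ith$ with $y$ real, the kernel is at most
$$e^{o(\lambda)}\exp\{\lambda(-t\,h'\zeta_0+5t^2/8-3|y|^2/8)\}.$$
Everywhere on the new contour, either $t=\epsilon$ or $|y|\ge r$. For small $\epsilon$, the integral is therefore exponentially small. This persists for $\zeta$ near $\zeta_0$. ∎

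Now fix admissible $F_1,F_2$. A pair of symbols $(a_1,a_2)$ is a *relation* at $\tau b$, where $-2\le\operatorname{Im}\tau\le0$, if $V(Q_1,F_1)+V(Q_2,F_2)$ is negligible at $\tau b$ for representatives $Q_i$ of $a_i$. By (7), the choice of representatives is irrelevant. For $0<\varphi_1<\pi$, define
$$\Gamma^+=\{e^{-i\varphi}b:0\le\varphi\le\varphi_1\},\qquad\Gamma^-=\{e^{-i\varphi}b:\varphi_1\le\varphi\le\pi\},\qquad\zeta_1=e^{-i\varphi_1}b .$$

**Lemma 5.** *Let $p_1^\pm,p_2^\pm$ be symbols on a neighborhood of $\Gamma^\pm$. Suppose that*

*(i) $(p_2^\pm,-p_1^\pm)$ is a relation at $\pm b$;*

*(ii) the reciprocal of $\Delta=p_1^+p_2^--p_2^+p_1^-$ is a symbol near $\zeta_1$.*

*Then $F_1=0$ almost everywhere near $0$.*

*Proof. Step (1): relations can be multiplied by symbols.* Let $(a_1,a_2)$ be a relation at $\zeta_0$, with Taylor representatives $Q_1,Q_2$. Suppose that $v=\sum_iV(Q_i,F_i)$ is $O(e^{-\delta\lambda})$ on $B(\zeta_0,2\delta)$, where $\delta\le1/4$.

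By (5), multiplying both $Q_i$ by the coordinate $(\omega-\zeta_0)_l$ amounts to applying $(\zeta-\zeta_0)_l+\lambda^{-1}\partial_{\zeta_l}$ to $v$. Apply at most $\epsilon\lambda$ such operators, shrinking the radius by $\delta/(\epsilon\lambda)$ each time. By Cauchy's estimate, each multiplies the bound by at most $2\delta+\epsilon/\delta$, which is at most one if $\epsilon\le\delta/2$.

The Taylor coefficients of a given symbol, up to degree $\epsilon\lambda$, have absolute sum at most $e^{o(\lambda)}C^{\epsilon\lambda}$, with $C$ independent of $\epsilon$. For small $\epsilon$, multiplication by this Taylor polynomial therefore leaves a negligible function.

*Step (2): relations continue along the arcs.* Let $\zeta_0$ be a point of one of the arcs. Choose Taylor representatives valid on $B(\zeta_0,\rho/4)$, with $\rho$ independent of $\zeta_0$, and define $v$ as above. Put
$$D=\{\tau:\tau b\in B(\zeta_0,\rho/4),\ -2<\operatorname{Im}\tau<0\}.$$
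By (7), $|v(\tau b+z)|\le\exp\{o(\lambda)+7\lambda|z|^2\}$ for $\tau\in D$.

Suppose the pair is a relation at some point of the arc in $B(\zeta_0,\rho/4)$. Then $v(\tau b+z)=O(e^{-\delta\lambda})$ for $\tau$ in a fixed disc inside $D$ and all small $z$. By the two-constants theorem, $v(\tau b+z)$ is exponentially small on each compact subset of $D$, once $|z|$ is small enough. So the pair is a relation at $\tau b$ for all $\tau\in D$. Finitely many repetitions show that both pairs in (i) are relations at $\zeta_1$.

*Step (3): conclusion.* We have
$$p_1^+(p_2^-,-p_1^-)-p_1^-(p_2^+,-p_1^+)=(\Delta,0).$$
By Step (1) and (ii), $(1,0)$ is a relation at $\zeta_1$. That is, $V(1,F_1)$ is negligible there. Repeating Step (2) in the strip $-2<\operatorname{Im}\tau<0$ gives
$$V(1,F_1)(\tau b+z)=O(e^{-\delta\lambda})\qquad\text{for }|\tau-1+i/2|\le1/3,\ |z|\le\delta .$$

For small $\eta>0$ and $|z|\le\eta$, apply Hadamard's three circles theorem in $\tau$, with center $1-i(1/2-\eta)$ and radii $1/4$, $1/2-\eta$ and $1/2$. On the outer circle $\operatorname{Im}\tau\le\eta$, so (7) gives the bound $C\exp\{7\lambda(1+|b|)^2\eta^2\}$. The middle circle passes through $\tau=1$, and the inner circle receives weight $-\log(1-2\eta)/\log2\ge2\eta$. Hence
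$$|V(1,F_1)(b+z)|\le C\exp\{\lambda[7(1+|b|)^2\eta^2-2\delta\eta]\}.$$
The exponent is negative for small $\eta$, and (H) applies. ∎

### 4.3. Proof of Lemma 2

Let $Z$ be the closure of $\{x\in\Omega:f(x)\ne0\}$, and suppose that it is non-empty. We reach a contradiction in six steps.

*Step (1): choice of a boundary point.* Call $(x,\Xi)$ a *contact pair* if $x\in Z\cap\Omega$, $\Xi\ne0$ and $\operatorname{dist}(x-\Xi,Z)=|\Xi|$. Such pairs exist, because $\Omega$ is connected and is not contained in $Z$. Choose a contact pair $(x^*,\Xi)$ for which $S=\{j:\Xi_j\ne0\}$ has the largest cardinality. Since $Z$ is invariant under adding a common vector to all $x_j$, we have $\sum_j\Xi_j=0$, and so $|S|\ge2$.

We claim that $(x^*+v,\Xi/2)$ is a contact pair for every small $v$ with $v_j=0$ for $j\in S$. The points $z_t=x^*-t\Xi$, $1/4\le t\le1/2$, have $x^*$ as their unique nearest point in $Z$. If $z$ is close to this segment, every nearest point $x$ of $z$ is close to $x^*$, so $x_j\ne z_j$ for $j\in S$. By maximality, $x_j=z_j$ for $j\notin S$. It follows that
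$$\operatorname{dist}(z+v,Z)^2\le\operatorname{dist}(z,Z)^2+|v|^2,$$
and likewise with $z$ and $z+v$ interchanged. The distance is therefore locally constant in the directions $v$, and $\operatorname{dist}(z_t+v,Z)=t|\Xi|$.

If $x$ is a nearest point of $z_{1/4}+v$, then equality holds in the triangle inequality for $z_{1/2}+v$, $z_{1/4}+v$ and $x$. This forces $x=x^*+v$, and proves the claim.

*Step (2): sections.* Relabel the alternatives as $0,\dots,J-1$ so that $S=\{0,\dots,m\}$, and translate so that $x^*_0=0$. Write $x^*=(0,y^*,w^*)$, with $y^*\in\mathbb R^N$ and $N=md$. For $w=(x_k)_{k>m}$ in a small open ball $\mathcal W$ around $w^*$, put
$$F_w(y)=f(0,y^*+y,w)\,\mathbf 1\{|y|<r_0\},$$
where $r_0$ is small. By Step (1), $(0,y^*,w)\in Z$ and $F_w$ is admissible for $b=(\Xi_1,\dots,\Xi_m)/8$. Note that every $b_j$ is non-zero, and so is $\sum_jb_j$.

It suffices to show that, for each $w$ in some open sub-ball of $\mathcal W$, $F_w$ vanishes near $0$. Indeed, $f$ is continuous, so Baire's theorem then gives an open set of $w$ on which the radius of vanishing is bounded below. By translation invariance, $f$ vanishes near some $(0,y^*,w)\in Z$, which is impossible. If $S$ contains all alternatives, there is a single section and Baire's theorem is not needed.

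*Step (3): localization on the sphere.* Write $\xi\otimes\theta=(\xi_1\theta,\dots,\xi_m\theta)$. For fixed $\theta$, the integrand of (3) depends on $y$ only through $(y_j'\theta)_{j\le m}$. Multiplying it by a cutoff in these $m$ variables makes it bounded on $\mathbb R^N$ without changing it near $y=0$. Hence the contribution to $F_w$ of a set $E\subset\mathbb S$ agrees near $0$ with a bounded function whose Fourier transform is supported in the closed cone
$$\{\xi\otimes\theta:\xi\in\mathbb R^m,\ \theta\in\overline E\}.$$

If $b_1,\dots,b_m$ are not all parallel, Lemma 4(a) and (H) finish the proof. Otherwise $b=\xi^*\otimes\theta^*$ with $|\theta^*|=1$. Throughout, we put $\xi_0=-\sum_{j\geq1}\xi_j$; then $\xi_0^*,\dots,\xi_m^*$ are all non-zero. Pass to a sub-ball of $\mathcal W$ on which $x_k'\theta^*\ne x_j'\theta^*$ whenever $j\le m<k$, where $x=(0,y^*,w)$.

Split $\mathbb S$ into small caps $E_\pm$ around $\pm\theta^*$ and a remainder. The remainder satisfies Lemma 4(a) at both $b$ and $-b$.

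Suppose that $S$ is not the set of maximizers of $j\mapsto x_j'\theta^*$. Then one of two things happens.

- Some $j\in\{1,\dots,m\}$ is not a maximizer. Let $h\in\mathbb R^N$ have $\theta^*$ in block $j$ and zero elsewhere, so that $h'b=\xi_j^*\ne0$.
- The maximizers are exactly $1,\dots,m$. Let $h$ have $\theta^*$ in every block, so that $h'b=-\xi_0^*\ne0$.

In both cases, moving $y$ to $y+zh$ changes, up to a common shift, only utilities that are strictly below the maximum, uniformly for $\theta\in E_+$. By Lemma 1, the integrand defining $\Phi$ remains holomorphic and exponentially decaying for small complex $z$. So the contribution of $E_+$ satisfies Lemma 4(b) at $\pm b$. The same argument applies to $-\theta^*$ and $E_-$.

If $S$ is the set of maximizers for neither sign, (H) again finishes the proof. We may thus assume, after changing the sign of $\theta^*$ if necessary, that
$$x_j'\theta^*=0\quad(j\le m),\qquad x_k'\theta^*<0\quad(k>m).$$
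There is at least one $k>m$, because $L(x)=\mathbb R^d$. Only the contribution of $E_+$ can now be non-negligible at $\pm b$.

*Step (4): a Fourier representation.* By homogeneity, we may transfer $\nu|_{E_+}$ to the hyperplane $\theta'\theta^*=1$. Put
$$\kappa_w(\theta)=-\sum_{k>m}x_k'\theta>0,\qquad A_w(\beta)=\log\Big(1+\sum_{k>m}e^{\alpha_k-\alpha_0+x_k'\beta}\Big).$$
Dirichlet's integral gives
$$\int_{\mathbb R^m}\frac{\prod_{j}e^{(1-i\xi_j)v_j}}{(1+\sum_je^{v_j})^J}\,dv=\frac{\Gamma(J-m-i\xi_0)\prod_{j=1}^m\Gamma(1-i\xi_j)}{\Gamma(J)} .$$
Let $g(\xi)$ be the right-hand side multiplied by $\exp(i\sum_{j=0}^m\alpha_j\xi_j)$. Apply Fourier inversion at $v_j=x_j'\beta+\alpha_j-\alpha_0-A_w(\beta)$. Up to a positive constant depending only on $\alpha$ and $m$,
$$K(x\beta)=e^{\sum_{k>m}x_k'\beta}\int_{\mathbb R^m}g(\xi)\exp\Big\{i\sum_{j=1}^m\xi_jx_j'\beta+(i\xi_0-J+m)A_w(\beta)\Big\}\,d\xi .$$
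Set $\beta=t\theta$ and rescale $\xi$. Up to the same constant, the contribution of $E_+$ to $F_w$ near $0$ is
$$\iint e^{i(\xi\otimes\theta)'(y^*+y)}P_w(\xi,\theta)\,d\xi\,\nu(d\theta),\tag{8}$$
where
$$P_w(\xi,\theta)=\int_0^\infty t^{J-2-m+is}\,g(\xi/t)\exp\{-\kappa_w(\theta)t+(i\xi_0/t-J+m)A_w(t\theta)\}\,dt .\tag{9}$$
Since $J-2-m\ge0$ and $g$ decays exponentially, $P_w$ is bounded and integrable. In particular, (8) is a bounded function on all of $\mathbb R^N$.

*Step (5): two continuations of $P_w$.* Let $\epsilon_j$ be the sign of $\xi_j^*$. Let $\tilde\xi$ be complex and close to $\xi^*$, and let $\eta$ lie in a closed subsector of the right half-plane. Stirling's formula and $\sum_{j=0}^m\tilde\xi_j=0$ give
$$g(\eta\tilde\xi)=g_0(\tilde\xi)\,\eta^{J-(m+1)/2}\,e^{-\eta\gamma(\tilde\xi)}\{1+o(1)\},\qquad|\eta|\to\infty,\tag{10}$$
uniformly, where $g_0$ is continuous and non-zero and
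$$\gamma(\tilde\xi)=\sum_{j=0}^m\Big\{\frac\pi2\epsilon_j\tilde\xi_j+i\tilde\xi_j\log(\epsilon_j\tilde\xi_j)-i\alpha_j\tilde\xi_j\Big\}.$$
The function $g(\eta\tilde\xi)$ is holomorphic in the subsector, and is bounded there for bounded $\eta$.

The number $\gamma^*=\gamma(\xi^*)$ has positive real part, so $\vartheta=\arg\gamma^*$ satisfies $|\vartheta|<\pi/2$. The corresponding number for $-\xi^*$ is $\overline{\gamma^*}$. Fix $\varphi_1$ with
$$\pi/2<\varphi_1<\pi-|\vartheta| .$$

For $\omega=(\omega_1,\dots,\omega_m)\in\mathbb C^N$ near $\Gamma^+$, define the holomorphic functions
$$\tau=\frac{\omega_1'\theta^*}{\xi_1^*},\qquad\tilde\xi_j=\frac{\omega_j'\theta^*}{\tau},\qquad\theta=\frac{\omega_1}{\omega_1'\theta^*}.$$
Then $\tilde\xi$ is close to $\xi^*$ and $\theta$ is close to $\theta^*$. Abbreviate $\gamma=\gamma(\tilde\xi)$ and $\kappa=\kappa_w(\theta)$. Define $p_w^+(\omega)$ as the integral (9), evaluated at $(\lambda\tau\tilde\xi,\theta)$ and taken along the ray
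$$t=(\lambda\tau\gamma/\kappa)^{1/2}v,\qquad v\ge v_0\lambda^{-1/2},$$
where $v_0$ is a large constant.

Put $\eta=\lambda\tau/t$ and $\Lambda=(\lambda\tau\gamma\kappa)^{1/2}$. Then $\eta\gamma=\Lambda/v$ and $\kappa t=\Lambda v$. The arguments of $t$, $\Lambda$ and $\eta$ are close to $(\arg\tau\pm\vartheta)/2$. By the choice of $\varphi_1$, they stay in a compact subinterval of $(-\pi/2,\pi/2)$.

On the ray we have $|t|\ge cv_0$, and so $A_w(t\theta)$ is holomorphic with $|A_w(t\theta)|\le Ce^{-c|t|}$. For large $v_0$, it follows that $|\eta\tilde\xi_0A_w(t\theta)|\le\operatorname{Re}\Lambda/(4v)$. By (10), the integrand is at most
$$C(\lambda+v)^C\exp\{-\tfrac34(v+1/v)\operatorname{Re}\Lambda\}.$$
Thus $p_w^+$ is holomorphic, and the range $v\notin[1/3,3]$ contributes $O(\lambda^Ce^{-(5/2)\operatorname{Re}\Lambda})$.

For $v\in[1/3,3]$, both $|t|$ and $|\eta|$ are of order $\sqrt\lambda$, so $\eta A_w(t\theta)\to0$. The integrand is then a non-vanishing power factor times $e^{-\Lambda(v+1/v)}\{1+o(1)\}$. Since $\operatorname{Re}\Lambda\ge c|\Lambda|$, Laplace's method at $v=1$ gives
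$$\log|p_w^+(\omega)|=-2\operatorname{Re}\Lambda+O(\log\lambda),\tag{11}$$
uniformly near $\Gamma^+$. In particular, $p_w^+$ is a symbol.

For real $\omega=\xi\otimes\theta$ near $b$, we have $\xi=\tau\tilde\xi$, and
$$p_w^+(\omega)=P_w(\lambda\xi,\theta)+O(e^{-\delta\lambda}).\tag{12}$$
To see this, let $t_0$ be the initial point of the ray. By Cauchy's theorem, the difference is the integral over $(0,|t_0|]$ and over the circular arc from $|t_0|$ to $t_0$. On the segment, $A_w$ is real and non-negative, and $|g(\lambda\xi/t)|\le Ce^{-c\lambda/t}$. On the arc, $|\eta|$ is of order $\lambda$, $\operatorname{Re}(\eta\gamma)\ge c|\eta|$, and $A_w$ is small because $v_0$ is large. Both contributions are exponentially small.

Define $p_w^-$ near $\Gamma^-$ in the same way, with $-\xi^*$ in place of $\xi^*$. On $\Gamma^-$, the new $\tau$ equals $e^{i(\pi-\varphi)}$, whose argument lies in $[0,\pi-\varphi_1]$. The same estimates apply, so (11) holds near $\Gamma^-$ and (12) holds near $-b$.

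*Step (6): conclusion.* Given $w_1\in\mathcal W$, choose $w_2\in\mathcal W$ such that the numbers $\kappa_i=\kappa_{w_i}(\theta^*)$ are distinct. Put $F_i=F_{w_i}$ and $p_i^\pm=p_{w_i}^\pm$, using the same caps for both. We verify the hypotheses of Lemma 5.

Let $Q_1,Q_2$ represent $p_2^+,-p_1^+$ at $b$. By (5), applying $V(Q,\cdot)$ to the plane wave $e^{i\lambda\omega'y}$ gives $(2\pi/\lambda)^{N/2}Q(\omega)e^{-\lambda(\omega-\zeta)'(\omega-\zeta)/2}$. By Step (3) and (8), up to negligible terms, $V(Q_1,F_1)+V(Q_2,F_2)$ is therefore a constant times a power of $\lambda$ times
$$\iint\{Q_1(\omega)P_{w_1}(\lambda\xi,\theta)+Q_2(\omega)P_{w_2}(\lambda\xi,\theta)\}\,e^{i\lambda\omega'y^*-\lambda(\omega-\zeta)'(\omega-\zeta)/2}\,d\xi\,\nu(d\theta),$$
where $\omega=\xi\otimes\theta$. For $\omega$ near $b$, (12) shows that the expression in braces is $p_2^+p_1^+-p_1^+p_2^++O(e^{-\delta\lambda})=O(e^{-\delta\lambda})$. For the remaining $\omega$, the Gaussian dominates. So the integral is negligible at $b$. The same argument works at $-b$, which proves (i).

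At $\zeta_1$, formula (11) and its analogue for $p_w^-$ give
$$\log\left|\frac{p_1^+p_2^-}{p_2^+p_1^-}\right|=2\sqrt{\lambda|\gamma^*|}\,(\sqrt{\kappa_2}-\sqrt{\kappa_1})\Big\{\cos\frac{\vartheta-\varphi_1}2-\cos\frac{\pi-\varphi_1-\vartheta}2\Big\}+O(\log\lambda).$$
The expression in braces equals $2\sin(\pi/4-\varphi_1/2)\sin(\pi/4-\vartheta/2)$, which is non-zero. The coefficient of $\sqrt\lambda$ in (11) is continuous in $\omega$. Hence, on a fixed neighborhood of $\zeta_1$, one of the two terms of $\Delta$ is at least twice the other in modulus for large $\lambda$. It follows that $|\Delta|\ge e^{-C\sqrt\lambda}$ there, which proves (ii).

By Lemma 5, $F_{w_1}$ vanishes near $0$. Since $w_1\in\mathcal W$ was arbitrary, Step (2) gives the contradiction. This proves Lemma 2, and with it Proposition 1 and Theorem 1. ∎

## 5. Proofs of Theorems 2 and 3

We work with model (2), which includes the case $T=1$. Write $q_y(x;\mu)$ for (2) with a finite complex measure $\mu$ in place of $G$.

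We first extend Proposition 1, by induction on $T$. Suppose that $q_{(1,\dots,1)}(\cdot\,;\mu)=0$ on a product neighborhood of $x=(x^1,\dots,x^T)$. For fixed menus $\tilde x^2,\dots,\tilde x^T$ in this neighborhood, apply Proposition 1 to the measure $\prod_{t\ge2}k_1(\tilde x^t\beta)\,\mu(d\beta)$. This gives
$$\int\prod_{t\ge2}k_1(\tilde x^t\beta)\,e^{i\xi'\beta}\mu(d\beta)=0,\qquad\xi\in L(x^1).$$
The induction hypothesis, applied to $e^{i\xi'\beta}\mu(d\beta)$, yields $\hat\mu=0$ on $L(x^1)+\dots+L(x^T)$.

Products of logit kernels are again analytic along rays. Theorem 1 and Corollary 1 therefore follow for (2) exactly as before, with $T(J-1)$ in place of $J-1$. Part (ii) of Theorem 2 is immediate, because the two distributions in Theorem 1 generate the same law for the data.

For part (i), let $P_G$ be the joint law of one observation $(X,Y)$. The following lemma rules out the escape of mass to infinity.

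**Lemma 6.** *Under the hypotheses of Theorem 2, suppose that $\Sigma(\mathcal X)$ is dense and $G_0(\{0\})=0$. If $P_{G_n}\to P_{G_0}$ weakly, then $G_n\to G_0$ weakly.*

*Proof.* Compactify $\mathbb R^d$ by adding a sphere of directions at infinity. Every subsequence of $(G_n)$ has a further subsequence converging to some $G_\infty+G_{\mathbb S}$, where the two terms are carried by $\mathbb R^d$ and by the sphere, respectively.

For almost every $x$, the measure $G_{\mathbb S}$ gives no mass to directions in which two alternatives of a menu are tied. Outside these directions, the kernel in (2) extends continuously to the sphere. Its boundary value is the indicator that $y_t$ is the best alternative at each time $t$. Hence, along the subsequence,
$$q_y(x;G_n)\to q_y(x;G_\infty)+R_y(x)\quad\text{a.e.},$$
where $R_y(rx)=R_y(x)$ for $r>0$. By dominated convergence, this limit equals $q_y(x;G_0)$ almost everywhere on $\mathcal X$.

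Put $\mu=G_\infty-G_0$. The continuous function $q_y(\cdot\,;\mu)$ equals $-R_y$ almost everywhere on $\mathcal X$, so it is locally constant along rays there. By analyticity, it is constant on each entire ray through $\mathcal X$. Letting $r\to0$ shows that it equals $q_y(\cdot\,;a\delta_0)$ on $\mathcal X$, where $a=\mu(\mathbb R^d)\le0$.

The extension of Proposition 1 now gives $G_\infty=G_0+a\delta_0$. Since $G_0(\{0\})=0$ and $G_\infty\ge0$, we must have $a=0$. Thus $G_\infty=G_0$ and $G_{\mathbb S}=0$. ∎

It remains to check the prior mass condition. Let $G_n\to G_0$ weakly. For large $n$, a fixed ball has $G_n$-mass at least $1/2$. Consequently,
$$|\log q_y(x;G_n)|\le C(1+|x|),$$
and the same bound holds for $G_0$. Since $q_y(x;G_n)\to q_y(x;G_0)$ pointwise, dominated convergence shows that the Kullback–Leibler divergence between $P_{G_0}$ and $P_{G_n}$ tends to zero. Every Kullback–Leibler neighborhood of $P_{G_0}$ therefore contains the image of a weak neighborhood of $G_0$, and so has positive prior mass.

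Under this condition, the theorem of Schwartz (1965) states that the posterior probability of every weak neighborhood of $P_{G_0}$ tends to one almost surely. By Lemma 6, each weak neighborhood of $G_0$ contains the preimage of such a neighborhood. This completes the proofs of Theorems 2 and 3. ∎
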